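# A short proof of distributed (Δ+1)-coloring in O(√Δ + log\* n) rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Kuhn recently proved that (deg+1)-list coloring with a color space of size $C$ can be solved deterministically in $O(\sqrt\Delta\,\log(1+C/\Delta)+\log^* n)$ rounds. We give a simpler proof. It consists of one averaging lemma, applied three times per phase, and one union bound. The only algorithm we import is Linial's, and we run it once. The proof also gives the stronger bound $O(\sqrt\Delta+\log\Delta\cdot\log C+\log^* n)$, in LOCAL for every $C$ and in CONGEST for $C\le n^{O(1)}$.

## 1. Introduction

A network is an $n$-node graph of maximum degree $\Delta\ge2$ whose nodes have distinct $O(\log n)$-bit identifiers. Nodes exchange messages with their neighbors in synchronous rounds, and local computation is unrestricted. Messages have arbitrary size in the LOCAL model and $O(\log n)$ bits in the CONGEST model.

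In *(deg+1)-list coloring*, each node $v$ has a list $L_v\subseteq[C]=\{1,\dots,C\}$ with $|L_v|>\deg(v)$. It must choose a color from its list so that adjacent nodes get different colors. All nodes know $\Delta$ and $C\ge\Delta+1$. Ordinary $(\Delta+1)$-coloring is the case $L_v=[\Delta+1]$. Logarithms are binary.

### Previous results

Barenboim [1] gave the first $(\Delta+1)$-coloring algorithm that runs in $o(\Delta)+O(\log^* n)$ rounds. Fraigniaud, Heinrich and Kosowski [4] improved the bound to $O(\sqrt\Delta\log^{5/2}\Delta+\log^* n)$ in LOCAL, also for lists. The work of Barenboim, Elkin and Goldenberg [3] and of Maus and Tonoyan [10] lowered this to $O(\sqrt{\Delta\log\Delta}+\log^* n)$ for $C\le2^{\mathrm{poly}(\Delta)}$. In CONGEST, Fuchs and Kuhn [5] obtained $\sqrt\Delta\,\mathrm{polylog}\,\Delta+O(\log^* n)$ for $C\le\mathrm{poly}(\Delta)$.

In October 2026, Fuchs and Kuhn [6, Theorem 1.1] proved the deterministic bound

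$$
O\big(\sqrt\Delta\,\log(1+C/\Delta)+\log^* n\big) \tag{1}
$$

in LOCAL, and in CONGEST for $C\le n^{O(1)}$. For $(\Delta+1)$-coloring this is $O(\sqrt\Delta+\log^* n)$. We know of no other proof of (1).

### What is new

We give a simpler proof of (1), in the following stronger form.

**Theorem.** *(deg+1)-list coloring can be solved deterministically in*

$$
O\big(\sqrt\Delta+\log\Delta\cdot\log C+\log^* n\big)
$$

*rounds in LOCAL. The same bound holds in CONGEST if $C\le n^{O(1)}$.*

The theorem implies (1) for every $C\ge\Delta+1$. Indeed, $\log(1+C/\Delta)\ge1$, so

$$
\log\Delta\cdot\log C\ \le\ \log^2\Delta+\log\Delta\cdot\log(1+C/\Delta)\ =\ O\big(\sqrt\Delta\,\log(1+C/\Delta)\big).
$$

It also extends the bound $O(\sqrt\Delta+\log^* n)$ from $C=O(\Delta)$ to all $C\le2^{O(\sqrt\Delta/\log\Delta)}$. This range includes every color space of size $\mathrm{poly}(\Delta)$.

The proof in [6] repeatedly halves the degree of the uncolored graph. Each stage reruns Linial's algorithm and calls the arbdefective decomposition algorithm of [3], which splits the graph into parts of small outdegree. Each part then runs Barenboim's polynomial coloring step once for every function in a family of hash functions. A separate procedure colors the last nodes. We keep the halving, the polynomials and the hashing, and make three simplifications.

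1. **No decomposition theorem is needed.** We allow arbitrary costs in the polynomial step (Lemma 1). Its proof is still a short averaging argument, but the step can now compute its own schedule. This replaces the algorithm of [3], together with the defective coloring algorithm that it calls.
2. **There is no loop over hash functions.** Each time slot has one hash function, and a node counts hash collisions in the cost of a slot. It then makes one coloring attempt per phase. This is also why the dependence on $C$ becomes additive.
3. **There is no relabeling and no finishing procedure.** The same phase, with the same labels, runs until every node is colored.

As in the main theorem of [6], the hash functions are found by local exhaustive search. We do not treat the explicit variant in the appendix of [6], and we do not optimize constants.

**Credit.** Lemma 1 is a weighted form of Barenboim's step [1]. With zero costs it is essentially Kuhn's defective coloring step [7]. Choosing a class that few earlier neighbors have chosen goes back to Barenboim and Elkin [2]. List defective colorings were used to compute arbdefective colorings, with polylogarithmic losses, in [5]. Halving comes from [4]. Random hashing of the color space comes from [6], and Lemma 2 is an averaged variant of the hashing lemma there. Maus [9] earlier derived several coloring subroutines from a different single procedure.

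## 2. Two lemmas

We use one published result.

**Linial's theorem [8].** *For an absolute constant $\kappa$, a proper coloring with $m=\kappa\Delta^2$ colors can be computed deterministically in $O(\log^* n)$ CONGEST rounds.*

We compute this coloring at the start and call its colors *labels*. Every node tells its neighbors its label. Below, $\operatorname{avg}c$ denotes the average of a function $c$ over its finite domain.

The first lemma lets many nodes choose points of a plane simultaneously. Each node pays for its point and for every rival that chooses the same point.

**Lemma 1 (picking).** *Let $F$ be a finite field with $s\ge m^{1/10}$ elements, and let $U$ be a set of nodes. Suppose each $v\in U$ knows a cost function $c_v:F^2\to\mathbb R$ and a set $R_v\subseteq U$ of neighbors, called its rivals. In two rounds, with $O(\log s)$-bit messages, every $v\in U$ can pick a point $z_v\in F^2$ and announce it to all its neighbors, so that*

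$$
c_v(z_v)+\#\{u\in R_v: z_u=z_v\}\ \le\ \operatorname{avg}c_v+\frac{10\,|R_v|}{s}. \tag{2}
$$

*Proof.* There are $s^{10}\ge m$ polynomials $a_1X+\dots+a_{10}X^{10}$ over $F$. Assign distinct ones to the labels by a fixed rule, and let $P_v$ be the polynomial assigned to the label of $v$. The $s$ curves

$$
\{(x,P_v(x)+b):x\in F\},\qquad b\in F,
$$

partition $F^2$ into sets of size $s$. Node $v$ chooses one of them, $\Gamma_v$, on which the average of $c_v$ is at most $\operatorname{avg}c_v$. In the first round it sends the corresponding $b$ to its neighbors.

A rival $u$ has a different label from $v$, so $P_u-P_v$ is nonconstant and has degree at most 10. Hence $|\Gamma_u\cap\Gamma_v|\le10$. It follows that the average of

$$
c_v(z)+\#\{u\in R_v:z\in\Gamma_u\}
$$

over $z\in\Gamma_v$ is at most the right side of (2). Node $v$ picks a minimizer $z_v\in\Gamma_v$ and announces it in the second round. Since $z_u\in\Gamma_u$ for every rival $u$, inequality (2) follows. ∎

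For a function $h$ on $[C]$ and a list $L\subseteq[C]$, define

$$
\operatorname{loss}(h,L)=|L|-|h(L)|.
$$

Deleting a color from $L$ lowers $|L|$ by one and $|h(L)|$ by at most one. So *the loss never increases when a list shrinks*.

**Lemma 2 (hashing).** *Let $k\ge1$ and $T>\log C$ be integers, and let $Z$ be a finite set with $|Z|\ge256k$. There are functions $h_1,\dots,h_T:[C]\to Z$ such that every nonempty $L\subseteq[C]$ with $|L|\le k$ satisfies*

$$
\frac1T\sum_{t=1}^T\operatorname{loss}(h_t,L)\le\frac k4 .
$$

*Proof.* Choose all function values independently and uniformly at random. Fix $L$, and reveal the at most $kT$ values $h_t(x)$ with $x\in L$ in a fixed order. Call a value a *repeat* if it equals a previously revealed value of the same function. The number of repeats is exactly $\sum_t\operatorname{loss}(h_t,L)$.

Conditioned on the past, each value is a repeat with probability at most $k/|Z|\le1/256$. So a fixed set of more than $kT/4$ positions consists entirely of repeats with probability at most $256^{-kT/4}=4^{-kT}$. There are at most $2^{kT}$ sets of positions, so $L$ violates the claim with probability at most $2^{-kT}<C^{-k}$. There are at most $C^k$ choices of $L$, and a union bound finishes the proof. ∎

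All nodes obtain the same functions without communication, by taking the lexicographically first family that satisfies the lemma.

## 3. Proof of the theorem

First trim every list to exactly $\deg(v)+1$ colors. Whenever a node takes a color, it announces the color, and its uncolored neighbors delete it from their lists. This preserves the following invariant.

> Every uncolored node has more colors in its list than it has uncolored neighbors.

The algorithm runs in phases. A phase starts with a known integer $k\ge1$ such that $|L_v|\le k$ for every uncolored node $v$. It ends with $|L_v|\le k/2$ for every node that is still uncolored. Within a phase we ignore the nodes colored in earlier phases. By the invariant, each node then has fewer than $k$ neighbors.

### One phase

Let $q$ be the least power of 4 with

$$
q\ \ge\ 16\sqrt k+m^{1/5}+\log C,
$$

and put

$$
p=64\sqrt q,\qquad T=p^2=4096\,q .
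$$

Both $p$ and $q$ are powers of 2 and are at least $m^{1/10}$, so Lemma 1 applies to $\mathbb F_p$ and to $\mathbb F_q$. Since $q^2\ge256k$ and $T>\log C$, Lemma 2 provides functions $h_1,\dots,h_T:[C]\to\mathbb F_q^2$. We identify $\mathbb F_p^2$ with $[T]$ in a fixed way.

Each node picks three times: first a *group*, then a *slot*, and then a hashed color. Its group determines when it picks its slot. Its slot determines when it tries to take a color, and with which hash function.

**Step 1: pick a group.** All nodes apply Lemma 1 over $\mathbb F_p$, with zero costs and with all neighbors as rivals. The point picked by $v$ is its group. Let $A_v$ be the set of neighbors of $v$ in the same group. By (2),

$$
|A_v|\le 10k/p .
$$

**Step 2: pick a slot.** Go through the groups $1,\dots,T$ in order. The nodes $v$ of the current group apply Lemma 1 over $\mathbb F_p$, with rivals $A_v$ and costs

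$$
c_v(t)=\#\{\text{neighbors of $v$ in earlier groups that picked slot $t$}\}+\frac{\operatorname{loss}(h_t,L_v)}{10q}.
$$

The point $t_v\in[T]$ picked by $v$ is its slot. Let $B_v$ be the set of neighbors of $v$ that have the same slot and lie in the same group or an earlier one.

Node $v$ has fewer than $k$ neighbors, so Lemma 2 gives $\operatorname{avg}c_v\le k/T+k/(40q)$. Step 1 gives $10|A_v|/p\le100k/T$. Therefore (2) yields

$$
|B_v|+\frac{\operatorname{loss}(h_{t_v},L_v)}{10q}\ \le\ \frac{101k}{T}+\frac{k}{40q}.
$$

Multiplying by $10q$, we get

$$
10q\,|B_v|+\operatorname{loss}(h_{t_v},L_v)\ \le\ \frac{1010}{4096}\,k+\frac k4\ <\ \frac k2. \tag{3}
$$

Inequality (3) remains true when $L_v$ shrinks.

**Step 3: pick a color.** Go through the slots $t=1,\dots,T$ in order. The nodes $v$ with $t_v=t$ apply Lemma 1 over $\mathbb F_q$, with rivals $B_v$. The cost is $-1$ on $h_t(L_v)$ and $0$ elsewhere, where $L_v$ is the current list.

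Say that $v$ *succeeds* if its point $z_v$ lies in $h_t(L_v)$ and no rival of $v$ picked $z_v$. In that case $v$ takes a color $x\in L_v$ with $h_t(x)=z_v$ and announces it before the next slot begins.

### Analysis of a phase

*The coloring stays proper.* Suppose two adjacent nodes succeed in the same slot $t$. By the definition of the sets $B_v$, at least one is a rival of the other, so they picked different points. Their colors have different images under $h_t$ and are therefore different. Colors taken by neighbors at earlier times have already been deleted from the lists.

*The list bound halves.* Suppose $|L_v|>k/2$ when the slot $t=t_v$ begins. By (3),

$$
|h_t(L_v)|=|L_v|-\operatorname{loss}(h_t,L_v)>10q\,|B_v| .
$$

Hence the right side of (2) in Step 3 is

$$
-\frac{|h_t(L_v)|}{q^2}+\frac{10\,|B_v|}{q}<0 .
$$

The left side of (2) is negative only if $z_v$ has cost $-1$ and no rival picked it. So $v$ succeeds. Every node that remains uncolored therefore has $|L_v|\le k/2$.

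### All phases together

Start with $k=\Delta+1$, and replace $k$ by $\lfloor k/2\rfloor$ after each phase. After the phase with $k=1$, an uncolored node would have an empty list, which the invariant forbids. So all nodes are colored.

A phase takes $2+2T+3T=O(\sqrt k+\Delta^{2/5}+\log C)$ rounds, on a timetable that depends only on $k$, $\Delta$ and $C$. There are $O(\log\Delta)$ phases, and the terms $\sqrt k$ decrease geometrically. Including the computation of the labels, the number of rounds is

$$
O\big(\sqrt\Delta+(\Delta^{2/5}+\log C)\log\Delta+\log^* n\big)
=O\big(\sqrt\Delta+\log\Delta\cdot\log C+\log^* n\big).
$$

After Linial's algorithm, every message is a label, a color, or at most two field elements. Since $\Delta<C$ and $p,q=O(C)$, each such message has $O(\log C)$ bits. The algorithm therefore runs in CONGEST when $C\le n^{O(1)}$. ∎
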